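\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\DeclareMathOperator{\Hilb}{\mathsf{Hilb}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Pencils of Jacobians and\\ the Yau-Zaslow formula in higher dimensions}
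\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oberdieck's formula for the number of rational curves
on the Hilbert scheme of $d$ points of an elliptic K3 surface which meet two
fibers of the Lagrangian fibration.

We deform the Hilbert scheme to the compactified Jacobian of a linear system of
genus $d$ curves on a K3 surface. The curves to be counted become sections over
a Lefschetz pencil, with rational tails in the singular fibers. Each of the
$2d-2$ base points of the pencil contributes a Jacobi theta function. Each of
the $6d+18$ singular fibers contributes the same series as a nodal fiber of an
elliptic K3 surface.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Yau-Zaslow formula}
Rational curves on a projective K3 surface $S$ are counted by the reduced
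virtual class of the moduli space of stable maps. If $\beta_h$ is a primitive
effective class with $\beta_h^2 = 2h-2$, then
\begin{equation} \label{YZ}
\int_{[\Mbar_{0,0}(S,\beta_h)]^{\mathrm{red}}} 1
= \left[ \frac{1}{\Delta(q)} \right]_{q^{h-1}},
\qquad \Delta(q) = q \prod_{n \geq 1} (1-q^n)^{24},
\end{equation}
where the bracket extracts a coefficient. This was predicted by Yau and Zaslow
\cite{YZ} and proven by Bryan and Leung \cite{BL}. The subject of this paper is
the extension of \eqref{YZ} to Hilbert schemes of points found by Oberdieck
\cite{Ob18}.

\subsection{The formula in higher dimensions}
Suppose that $S \to \p^1$ is an elliptic fibration with fiber class
$\mathsf{f}$, and that $\mathsf{f} \cdot \beta_h = 1$. The Hilbert scheme
inherits a Lagrangian fibration
\[ \Hilb^d(S) \to \mathrm{Sym}^d(\p^1) = \p^d, \]
and we write $L$ for the class of a fiber. For $d \geq 2$ there is a
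decomposition
\[ H_2(\Hilb^d(S),\BZ) = H_2(S,\BZ) \oplus \BZ A, \]
where $A$ is the class of the fiber of the Hilbert-Chow morphism over a general
point of the diagonal. Set
\[
\sN_{d,h,k} = \int_{[\Mbar_{0,2}(\Hilb^d(S),\, \beta_h + kA)]^{\mathrm{red}}}
\ev_1^{\ast}(L) \cup \ev_2^{\ast}(L).
\]
For $d=1$ only $k=0$ is allowed. The answer involves the theta function
\[
F(y,q) = (y^{1/2} + y^{-1/2})
\prod_{n \geq 1} \frac{(1+yq^n)(1+y^{-1}q^n)}{(1-q^n)^2}.
\]

\begin{thm}[{\cite[Theorem 1]{Ob18}}] \label{main}
For every $d \geq 1$,
\[
\sum_{h \geq 0} \sum_{k \in \BZ} \sN_{d,h,k}\, y^k q^{h-1}
= \frac{F(y,q)^{2d-2}}{\Delta(q)}.
\]
\end{thm}

For $d=1$ this is \eqref{YZ}, by the divisor equation. We will deduce all other
cases from this one.

\subsection{Base points and nodal fibers}
The Jacobi triple product identity reads
\[
\sum_{a \in \BZ} y^{a - \frac12} q^{\binom{a}{2}}
= F(y,q) \prod_{n \geq 1} (1-q^n)^3.
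\]
Since $3(2d-2) + 24 = 6d+18$, it gives
\begin{equation} \label{shape}
\frac{F(y,q)^{2d-2}}{\Delta(q)}
= \frac{1}{q}
\bigg( \sum_{a \in \BZ} y^{a - \frac12} q^{\binom{a}{2}} \bigg)^{2d-2}
\bigg( \prod_{n \geq 1} \frac{1}{1-q^n} \bigg)^{6d+18}.
\end{equation}
Both exponents have a geometric meaning. A Lefschetz pencil of genus $d$ curves
on a K3 surface has $2d-2$ base points and $6d+18$ nodal members.

We deform $\Hilb^d(S)$ to the relative compactified Jacobian of a complete
linear system of such curves. The two incidence conditions then select a pencil.
The sections of the Jacobian over the pencil are the integral combinations of
the base points, and they produce the first bracket in \eqref{shape}. Rational
tails in the singular fibers produce the second.

\subsection{Relation to earlier work}
Two proofs of Theorem~\ref{main} are given in \cite{Ob18}. Both work on
$\Hilb^d(S)$ itself, where the fibers over the diagonal of $\p^d$ contribute an
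unknown series in $y$ and $q$. The first proof finds this series by a
degeneration, a comparison with a Kummer surface, the formula \eqref{YZ} and an
identity for a theta function of the $\mathsf{D}_4$ lattice. The second solves a
system of WDVV equations for $\Hilb^2(\p^1 \times E)$, where $E$ is an elliptic
curve. There is also a route through the threefold $S \times \p^1$. The matching
series was computed in \cite{Ob19}, and the two theories are linked by quasimap
wall-crossing \cite{Nes} and the GW/PT correspondence \cite{Ob24}.

In the geometry used here the diagonal fibers do not occur, so there is no such
series to determine. The price is that we use the standard deformation theory of
varieties of $K3^{[d]}$ type, where \cite{Ob18} needs only that of K3 surfaces.
The only enumerative input is \eqref{YZ}. We use no result of \cite{Ob18}, and we
do not treat the other incidence conditions considered there.

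Several ideas are borrowed. The decomposition of a stable map into a section and
tails, and the idea of matching the contribution of the tails with another
geometry, are due to Bryan and Leung \cite{BL}. Fixing a line in the base by two
Lagrangian fibers and splitting the moduli space over it is the strategy of
\cite{Ob18}. We do the matching with a formula of Siebert \cite{Sie}, which
spares us any comparison of obstruction theories. Compactified Jacobians enter
the arguments of \cite{YZ, Bea} through their Euler characteristics; here they
are the target of the stable maps. The description of sections of the Jacobian
of a pencil is classical, see Shioda \cite{Shi}, and the classes of sections
over lines are studied by Koll\'ar and Sacc\`a \cite{KS}. Quotients of a
Mordell-Weil theta function by a power of the eta function appear in the work of
Hosono, Saito and Stienstra \cite{HSS} on the Schoen threefold.

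\subsection{Plan of the paper}
Section~\ref{sec:prelim} states the general facts we need about deformations and
virtual classes. Section~\ref{sec:line} counts rational curves over a line in
the base of a Lagrangian fibration whose singular fibers are of the simplest
kind. Section~\ref{sec:BM} applies the count to a pencil of Jacobians and proves
Theorem~\ref{main}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}
The ground field is $\BC$. Let $M$ be a projective irreducible holomorphic
symplectic variety with a Lagrangian fibration $\pi : M \to \p^d$, and let
$\lambda \in H^2(M,\BZ)$ be the pullback of the hyperplane class. A fiber has
class $\lambda^d$. For $\beta \in H_2(M,\BZ)$ of Hodge type with
$\lambda \cdot \beta = 1$, put
\[
\sN(M,\beta) = \int_{[\Mbar_{0,2}(M,\beta)]^{\mathrm{red}}}
\ev_1^{\ast}(\lambda^d) \cup \ev_2^{\ast}(\lambda^d).
\]
In particular $\sN_{d,h,k} = \sN(\Hilb^d(S), \beta_h + kA)$.

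Let $\FM_{0,n}$ be the smooth stack of $n$-pointed prestable curves of genus
$0$. The reduced class comes from a perfect obstruction theory \cite{MP, STV}.
Its virtual tangent bundle has $K$-theory class
\begin{equation} \label{Tred}
T_{\FM_{0,2}} + R\rho_{\ast} f^{\ast} T_M + \CO,
\end{equation}
where $\rho$ is the universal curve and $f$ is the universal map.

\subsection{Deformation invariance} \label{sec:def}
Let $M$ be of $K3^{[d]}$ type with $d \geq 2$. By \cite[Corollary 9.5]{Mar} there
is a primitive embedding of $H^2(M,\BZ)$ into the Mukai lattice $\Lambda$ which
is canonical up to isometries of $\Lambda$. Its image is $v^{\perp}$ for a
primitive vector $v$ with $(v,v) = 2d-2$. Dually
$H_2(M,\BZ) = \Lambda/\BZ v$, and we write $[w]$ for the class of
$w \in \Lambda$. The \emph{norm} and the \emph{residue} of $[w]$ are
\begin{equation} \label{norm}
(w,w) - \frac{(w,v)^2}{2d-2}
\qquad \text{and} \qquad
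\pm (w,v) \in \BZ/(2d-2).
\end{equation}
On $\Hilb^d(S)$ the class $\beta_h + kA$ has norm $2h-2-\frac{k^2}{2d-2}$ and
residue $\pm k$.

We use two consequences of the Torelli theorem and of Markman's description of
the monodromy group \cite{Mar}. They are stated in this form in
\cite[Sections 1.5 and 2.2]{Ob22}.
\begin{enumerate}
\item[(a)] Let $\beta, \beta'$ be primitive Hodge classes on varieties $M, M'$ of
$K3^{[d]}$ type, each positive on some K\"ahler class. If they have the same norm
and residue, then $(M,\beta)$ deforms to $(M',\beta')$ with the class staying of
Hodge type. Parallel transport then identifies the reduced invariants.
\item[(b)] Every isometry of $H^2(M,\BC)$ which fixes $\beta$ extends to a ring
automorphism of $H^{\ast}(M,\BC)$ which preserves the reduced invariants in
class $\beta$.
\end{enumerate}

\begin{lemma} \label{deform}
For Lagrangian fibrations of $K3^{[d]}$ type, $\sN(M,\beta)$ depends only on $d$
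and on the norm and residue of $\beta$.
\end{lemma}
\begin{proof}
Let $(M,\lambda,\beta)$ and $(M',\lambda',\beta')$ have the same invariants.
Since $\lambda$ is nef and $\lambda \cdot \beta = 1$, the class $\beta$ is
primitive and positive on some K\"ahler class. The same holds for $\beta'$. By
(a) we can transport $\lambda'$ to a class $\lambda''$ on $M$ with
$\lambda'' \cdot \beta = 1$. Both $\lambda$ and $\lambda''$ are isotropic, since
their $2d$-th powers vanish. View $\beta$ in $H^2(M,\BQ)$. The pairs
$(\beta,\lambda)$ and $(\beta,\lambda'')$ have the same Gram matrix, of
determinant $-1$. By Witt's theorem an isometry takes one pair to the other, and
we conclude by (b).
\end{proof}

\subsection{Fulton's canonical class}
Let $Q$ be a proper Deligne-Mumford stack embedded in a smooth one $W$. The class
\[ c_F(Q) = c(T_W) \cap s(Q,W) \in A_{\ast}(Q)_{\BQ} \]
does not depend on the embedding, and it satisfies
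$c_F(Q_1 \times Q_2) = c_F(Q_1) \times c_F(Q_2)$, see
\cite[Examples 4.2.5 and 4.2.6]{Ful}. Suppose $Q$ has a perfect obstruction
theory of virtual dimension $0$ with a global resolution, and let
$T^{\mathrm{vir}} \in K^0(Q)$ be its virtual tangent bundle. Siebert's formula
\cite[Theorem 4.6]{Sie} states
\begin{equation} \label{siebert}
\deg\, [Q]^{\mathrm{vir}} = \int_Q c(T^{\mathrm{vir}})^{-1} \cap c_F(Q).
\end{equation}
(For the passage from schemes to stacks of stable maps see the introduction of
\cite{Sie}.) Our stacks will embed in spaces of genus $0$ stable maps to
projective space, so the hypotheses hold. The right side of \eqref{siebert} sees
only the stack $Q$ and the class $T^{\mathrm{vir}}$ modulo trivial bundles.

\begin{lemma} \label{Ktrivial}
Let $V$ be a vector bundle of rank $r$ with trivial determinant on a reduced
projective curve $\Xi$. Then $[V] = r[\CO]$ in $K^0(\Xi)$.
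\end{lemma}
\begin{proof}
For $n \gg 0$ the twist $V(n)$ is globally generated, so $r-1$ general sections
are independent at every point of the curve. Hence
$[V] = (r-1)[\CO(-n)] + [\CO((r-1)n)]$. The same formula holds for
$\CO^{\oplus r}$.
\end{proof}

\section{Rational curves over a line} \label{sec:line}

\subsection{Overview}
Let $\pi : M \to \p^d$ be a Lagrangian fibration, where $d \geq 1$.

\begin{defn}
A \emph{nodal fiber} is a variety obtained from a $\p^1$-bundle over an abelian
variety $J$ by gluing two disjoint sections transversally along a translation of
$J$. The images of the fibers of the bundle are its \emph{rulings}.

A line $\ell \subset \p^d$ is \emph{admissible} if $X = \pi^{-1}(\ell)$ is
nonsingular and every scheme-theoretic fiber of $X \to \ell$ is an abelian
variety or a nodal fiber.
\end{defn}

If $J$ is a point, a nodal fiber is a nodal cubic. This section proves the
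following count.

\begin{prop} \label{count}
Let $\ell$ be an admissible line with $m \geq 1$ nodal fibers, whose rulings all
have the same class $\phi \in H_2(M,\BZ)$. If $\lambda \cdot \beta = 1$, then
\[
\sN(M,\beta) = \sum_{[\sigma] + n\phi = \beta}
\bigg[ \prod_{i \geq 1} \frac{1}{(1-q^i)^{m}} \bigg]_{q^n},
\]
where $\sigma$ runs over the sections of $X \to \ell$ and $n \geq 0$.
\end{prop}

We show that the moduli space is a union of products of stacks which do not
depend on $M$. By \eqref{siebert} the same is true of the contributions, and
these can then be read off from the case $d=1$.

\subsection{Maps to a nodal fiber} \label{sec:chain}
Let $\Gamma$ be the nodal chain of copies of $\p^1$ indexed by $\BZ$, and fix a
nonsingular point $o$ on the $0$-th copy. For $n \geq 1$ let $\CT_n$ be the stack
of $1$-pointed genus $0$ stable maps to $\Gamma$ of total degree $n$ which send
the marking to $o$. These maps factor through the finite subchain $\Gamma_n$ of
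components with index in $[-n,n]$, so $\CT_n$ is a proper Deligne-Mumford stack.
Let $\CT_0$ be a point.

Throughout, $R$ denotes a local Artin $\BC$-algebra with maximal ideal $\Fm$ and
residue field $\BC$.

\begin{lemma} \label{chain}
Let $y$ be a nonsingular point of a nodal fiber $Y$. There is a morphism
$\gamma : (\Gamma,o) \to (Y,y)$, birational from each component onto a ruling,
through which every pointed genus $0$ stable map to $(Y,y)$ over $R$ factors
uniquely.
\end{lemma}
\begin{proof}
Take copies of the $\p^1$-bundle indexed by $\BZ$, and glue the second section of
each to the first section of the next by the given translation. This gives an
\'etale $\BZ$-cover $\widetilde{Y} \to Y$. After composing with powers of the
translation, the bundle projections glue to a morphism $\widetilde{Y} \to J$
whose fibers are isomorphic to $\Gamma$. Choose a lift of $y$ and identify the
fiber through it with $(\Gamma,o)$. This defines $\gamma$.

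A prestable curve $C$ of genus $0$ over $R$ is simply connected, so a pointed map
$C \to Y$ lifts uniquely to $\widetilde{Y}$. The composition $C \to J$ is
constant on the closed fiber, so it lands in an affine open set. As
$H^0(\CO_C) = R$, it factors through $\Spec R$, and the marking determines its
value. Hence the lift lands in $\Gamma$.
\end{proof}

\subsection{The moduli space}
Let $x_1, \dots, x_m \in \ell$ be the points with nodal fibers, and choose two
further distinct points $z_1, z_2 \in \ell$. Let $Q$ be the fiber over
$(z_1,z_2)$ of
\[ (\pi \circ \ev_1, \pi \circ \ev_2) : \Mbar_{0,2}(M,\beta) \to \p^d \times \p^d. \]
The Gysin pullback of the reduced class to $Q$ has degree $\sN(M,\beta)$. By
\cite[Proposition 5.10]{BF} it is the virtual class of a perfect obstruction
theory, whose virtual tangent bundle $T^{\mathrm{vir}}$ is the restriction of
\eqref{Tred} minus $\CO^{\oplus 2d}$.

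Since $X$ is nonsingular, a section $\sigma$ of $X \to \ell$ meets each fiber at
a nonsingular point. So for every $j$, Lemma~\ref{chain} gives a map
$\gamma_j : (\Gamma,o) \to (X_{x_j}, \sigma(x_j))$. Given a family in each
$\CT_{n_j}$, we compose with $\gamma_j$, attach the result to $\sigma$ at $x_j$,
and mark the points $z_1, z_2$. Nothing is attached when $n_j = 0$. This defines
\[
\Psi : \bigsqcup_{[\sigma] + (n_1 + \dots + n_m)\phi = \beta}
\CT_{n_1} \times \dots \times \CT_{n_m} \longrightarrow Q.
\]

\begin{prop} \label{split}
The morphism $\Psi$ is an isomorphism.
\end{prop}
\begin{proof}
It suffices to show that $\Psi$ is an equivalence on $R$-valued points for all
$R$, since it is then representable, \'etale and bijective. Let
$f : (C,p_1,p_2) \to M$ be an $R$-valued point of $Q$ with closed fiber $C_0$.

One component of $C_0$, the \emph{handle}, is mapped isomorphically to $\ell$ by
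$\pi \circ f$, and all others are contracted by $\pi \circ f$. We call the
connected components of the union of the others \emph{tails}. A tail carries at
most one marking, so by stability $f$ is not constant on it. It therefore maps to
a nodal fiber, and both markings lie on the handle.

A linear form vanishing on $\ell$ pulls back to a section of
$(\pi \circ f)^{\ast}\CO(1)(-p_1-p_2)$. This line bundle has degree $-1$ on the
handle and degree $0$ on the other components. It has no nonzero sections on
$C_0$, hence none on $C$. Thus $f$ factors through $X$.

By Lemma~\ref{nodes} below, the node joining a tail to the handle is not smoothed
in $C$, and the tail deforms inside its fiber $X_{x_j}$. What remains of $C$ is
mapped isomorphically to $\ell \times \Spec R$, and $f$ restricts on it to a
deformation of a section $\sigma$. The map $\pi$ is smooth along $\sigma$, and the
symplectic form identifies the vertical tangent bundle along $\sigma$ with
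\[ \Omega_{\p^d}|_{\ell} = \CO(-2) \oplus \CO(-1)^{\oplus (d-1)}. \]
This bundle has no sections, so the deformation of $\sigma$ is constant. By
Lemma~\ref{chain}, the tail over $x_j$ is an $R$-valued point of some
$\CT_{n_j}$. The decomposition is canonical, and it is inverse to $\Psi$.
\end{proof}

\begin{lemma} \label{nodes}
Let $f : C \to X$ be as above, and let $D \subset C_0$ be a tail over
$x \in \ell$ which meets the handle at the node $r$. Then $C$ is the union of two
prestable curves over $R$ glued along a section through $r$, and $f$ maps the one
which deforms $D$ into the scheme $X_x$.
\end{lemma}
\begin{proof}
\emph{Step 1: An equation for the node.}
Let $t$ be an affine coordinate on $\ell$ vanishing at $x$. We regard it as a map
$t : C \to \p^1$. Let $D_1$ be the component of $D$ containing $r$. A section of
$C \to \Spec R$ through a general point of $D_1$ moves in a base point free
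pencil. This gives a map $u : C \to \p^1$ which is an isomorphism on $D_1$ and
contracts the other components of $C_0$. We arrange $u(r) = 0$.

The map $(t,u)$ sends $C_0$ onto the curve $tu = 0$ in $\p^1 \times \p^1$. The
sections of $(t,u)^{\ast}\CO(1,1)$ form a free $R$-module of rank $3$, and by
Nakayama's lemma the four monomials $1, t, u, tu$ generate it. Hence the relation
$tu=0$ lifts to $C$. After translating $u$ by an element of $\Fm$, the lift reads
\begin{equation} \label{node}
(t - t_0)\, u = s, \qquad t_0, s \in \Fm.
\end{equation}
The functions $t-t_0$ and $u$ restrict to coordinates on the two branches of
$C_0$ at $r$, so $s$ is the smoothing parameter of the node. Along
$D \setminus \{r\}$ the function $1/u$ is regular and $t = t_0 + s/u$. The lemma
therefore amounts to $s = t_0 = 0$.

\medskip
\noindent\emph{Step 2: Two points mapping to the singular locus.}
Call $e \in D$ an \emph{end} if it is a nonsingular point of $C_0$, its component
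is not contracted by $f$, and $f(e) \in \Sing X_x$. A component of $D$ which is
not contracted by $f$ covers a ruling, so at least two of its points map to
$\Sing X_x$. A component with only one node of $C_0$ is not contracted, by
stability, and so it contains an end.

The component $D_1$ has two distinct points other than $r$, each of which is an
end or a node. If $D_1$ is contracted by $f$, this is stability. Otherwise take
two points mapping to $\Sing X_x$; they differ from $r$ because $f(r)$ lies on a
section. The subtree attached to $D_1$ at a node other than $r$ contains a
component with only one node, hence an end, and $u$ is constant on this subtree.
We obtain two ends $e_1, e_2$ with $u(e_1) \neq u(e_2)$.

\medskip
\noindent\emph{Step 3: Vanishing.}
Since $X$ is nonsingular, we have $t = \xi \xi'$ in the completed local ring of
$X$ at $f(e_i)$, where $\xi, \xi'$ are equations of the two branches of $X_x$. A
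ruling is not contained in $\Sing X_x$. So one of the two, say $\xi$, pulls back
to a nonzero germ on $C_0$ at $e_i$. By Weierstrass preparation
\[ B_i = \widehat{\CO}_{C,e_i} / (f^{\ast}\xi) \]
is a local $R$-algebra which is free of finite positive rank. In $B_i$ we have
$t_0 + s/u = t = 0$. Taking the trace to $R$ and dividing by the rank gives
\[ t_0 + s\, c_i = 0, \qquad c_i \equiv 1/u(e_i) \pmod{\Fm}, \qquad i = 1,2. \]
As $c_1 - c_2$ is a unit, we get $s = 0$ and then $t_0 = 0$.
\end{proof}

\subsection{The virtual class}
For $n \geq 1$ let $\mathbb{L}$ be the cotangent line at the marking on $\CT_n$,
and define
\[
K_n = T_{\FM_{0,1}} + \mathbb{L}^{\vee} \in K^0(\CT_n),
\qquad
\sP_n = \int_{\CT_n} c(K_n)^{-1} \cap c_F(\CT_n).
\]
Put $K_0 = 0$ and $\sP_0 = 1$. The numbers $\sP_n$ are defined in terms of
$\Gamma$ alone.

\begin{lemma} \label{product}
Each summand $\CT_{n_1} \times \dots \times \CT_{n_m}$ of $Q$ contributes
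$\sP_{n_1} \cdots \sP_{n_m}$ to $\sN(M,\beta)$.
\end{lemma}
\begin{proof}
We compute $T^{\mathrm{vir}}$ on the summand modulo trivial bundles, using
\eqref{Tred}.

The universal map factors through a fixed curve $\Xi \to M$, namely the section
$\sigma$ with the chains $\Gamma_{n_j}$ attached. Since $\det T_M$ is trivial,
Lemma~\ref{Ktrivial} shows that $T_M$ pulls back to $2d\,[\CO]$ in $K^0(\Xi)$. As
$R\rho_{\ast}\CO = \CO$, the class $R\rho_{\ast} f^{\ast} T_M$ is trivial.

The map from the summand to $\FM_{0,2}$ factors through the gluing morphism which
attaches the tails to the handle. The normal bundle of a gluing morphism is the
sum, over the new nodes, of the tensor products of the two tangent lines. The
handle and its special points are constant on the summand. Hence
$T_{\FM_{0,2}}$ pulls back to $\sum_j \pr_j^{\ast} K_{n_j}$ modulo trivial
bundles.

The claim now follows from \eqref{siebert} and the multiplicativity of $c_F$.
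\end{proof}

\subsection{Proof of Proposition \ref{count}}
Let $\sP(q) = \sum_{n \geq 0} \sP_n q^n$. By Proposition~\ref{split} and
Lemma~\ref{product},
\begin{equation} \label{universal}
\sN(M,\beta) = \sum_{[\sigma] + n\phi = \beta} \big[ \sP(q)^m \big]_{q^n}.
\end{equation}
Apply this to an elliptic K3 surface with $24$ nodal fibers and a single section
$B$, with $\ell = \p^1$ and $\beta = B + h\mathsf{f}$. Comparison with \eqref{YZ}
gives $\sP(q)^{24} = q/\Delta(q)$. Since $\sP(0) = 1$, we find
\[ \sP(q) = \prod_{n \geq 1} \frac{1}{1-q^n}. \]
Inserting this into \eqref{universal} proves the proposition. \qed

\section{The Beauville-Mukai system} \label{sec:BM}

\subsection{Definition}
Fix $d \geq 2$ and $k \in \BZ$. Let $\Sigma$ be a K3 surface with
$\Pic(\Sigma) = \BZ H$, where $H$ is ample and $H^2 = 2d-2$. Every curve in
$|H| \cong \p^d$ is integral of arithmetic genus $d$. Let
\[ \pi : M \to |H| \]
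be the relative compactified Jacobian of torsion-free rank $1$ sheaves with Euler
characteristic $k$ on these curves.

We identify $\Lambda$ with $H^{\ast}(\Sigma,\BZ)$, with the pairing
\[ \big( (r,D,s), (r',D',s') \big) = D \cdot D' - rs' - r's, \]
and write $v(\CE) = (\rk \CE,\, c_1(\CE),\, \chi(\CE) - \rk \CE)$ for the Mukai
vector. Then $M$ is the moduli space of stable sheaves with Mukai vector
\[ v = (0,H,k). \]
It is a projective variety of $K3^{[d]}$ type, $\pi$ is a Lagrangian fibration,
and Mukai's map $v^{\perp} \to H^2(M,\BZ)$ is an isometry \cite{Muk, Yos}. Its
inverse is the embedding of Section~\ref{sec:def}, see \cite[Example 9.6]{Mar}.

Up to a global sign, Mukai's map sends the Mukai vector of a class $\alpha$ to
the first Chern class of the pushforward to $M$ of the universal sheaf tensored
with $\alpha^{\vee}$. By Riemann-Roch on $\p^1$, we can fix the sign so that a
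flat family $\CE$ on $\p^1 \times \Sigma$ of sheaves in $M$ defines a curve of
class
\begin{equation} \label{class}
\big[ v(R\pr_{\Sigma \ast} \CE) \big] \in \Lambda/\BZ v = H_2(M,\BZ).
\end{equation}
Define
\[ \alpha_h = [(1,0,1-h)], \qquad \phi = [(0,0,-1)]. \]
Then $\alpha_h + n\phi = \alpha_{h+n}$, and the $\alpha_h$ are distinct Hodge
classes. By \eqref{norm}, the class $\alpha_h$ has norm
$2h-2-\frac{k^2}{2d-2}$ and residue $\pm k$.

\subsection{A Lefschetz pencil}
Let $\ell \subset |H|$ be a general line. For $d \geq 3$ the class $H$ is very
ample, and for $d=2$ it defines a double plane branched along a smooth sextic
\cite{SD}. In both cases $\ell$ has $2d-2$ distinct base points, and each
singular member has a single node. Blowing up the base points gives
\[
\epsilon : \widetilde{\Sigma} \to \Sigma, \qquad \widetilde{\Sigma} \to \ell,
\]
and the exceptional curves $E_1, \dots, E_{2d-2}$ are sections over $\ell$.

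\begin{lemma} \label{fibers}
The line $\ell$ is admissible with $6d+18$ nodal fibers. All rulings have class
$\phi$.
\end{lemma}
\begin{proof}
The variety $X = \pi^{-1}(\ell)$ is nonsingular by Bertini's theorem. If the
pencil has $m$ singular members, the Euler characteristic of $\widetilde{\Sigma}$
is
\[ 24 + (2d-2) = 2(2-2d) + m. \]
Hence $m = 6d+18$.

Let $C$ be a member with node $x$, and let $\nu : \widetilde{C} \to C$ be the
normalization. The compactified Jacobian of $C$ is a nodal fiber, see
\cite[Section 13]{OS} or \cite{AK}. Its $\p^1$-bundle lies over the variety of
line bundles $N$ on $\widetilde{C}$ with $\chi(N) = k+1$, and the ruling over $N$
parametrizes the kernels of the surjections $\nu_{\ast}N \to \CO_x$. These
kernels form a family $\CE$ with
\[
0 \to \CE \to \CO_{\p^1} \boxtimes \nu_{\ast} N
\to \CO_{\p^1}(1) \boxtimes \CO_x \to 0.
\]
So $R\pr_{\Sigma \ast}\CE$ has Mukai vector
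$(0,H,k+1) - (0,0,2) = v + (0,0,-1)$, and the ruling has class $\phi$ by
\eqref{class}.
\end{proof}

\begin{lemma} \label{sections}
The sections of $X \to \ell$ are in bijection with the vectors
$a \in \BZ^{2d-2}$ such that $\sum_i (a_i - \frac12) = k$. The section given by
$a$ has class $\alpha_{h(a)}$, where $h(a) = \sum_i \binom{a_i}{2}$.
\end{lemma}
\begin{proof}
A section passes through nonsingular points of the fibers, and these are the
points which correspond to line bundles. Since $\widetilde{\Sigma} \to \ell$ has
a section, the sections of its relative Picard scheme form the group
\[
\Pic(\widetilde{\Sigma}) / \Pic(\ell)
= \Big( \BZ H \oplus \bigoplus_i \BZ E_i \Big) \Big/ \BZ \Big( H - \sum_i E_i \Big)
= \bigoplus_i \BZ E_i.
\]
The line bundle $N_a = \CO(\sum_i a_i E_i)$ has Euler characteristic
$\sum_i a_i + 1 - d = \sum_i (a_i - \frac12)$ on the members of the pencil. This
proves the first claim.

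The corresponding family on $\ell \times \Sigma$ is the pushforward of $N_a$
under the inclusion $\widetilde{\Sigma} \subset \ell \times \Sigma$. By
\eqref{class} its class is $[v(R\epsilon_{\ast}N_a)]$. The complex
$R\epsilon_{\ast}N_a$ has rank $1$ and trivial determinant. Since
$K_{\widetilde{\Sigma}} = \sum_i E_i$, Riemann-Roch gives
\[ \chi(N_a) = 2 - \frac12 \sum_i (a_i^2 - a_i) = 2 - h(a). \]
Hence $v(R\epsilon_{\ast}N_a) = (1,0,1-h(a))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The case $d=1$ is \eqref{YZ}, so let $d \geq 2$. By Lemmas~\ref{fibers}
and~\ref{sections}, the class $\alpha_h$ differs from the class of a section by a
multiple of a ruling. Thus $\lambda \cdot \alpha_h = 1$. It has the same norm and
residue as $\beta_h + kA$, so Lemma~\ref{deform} yields
\[ \sN_{d,h,k} = \sN(M,\alpha_h). \]
By Proposition~\ref{count} and the same two lemmas,
\[
\sN_{d,h,k} =
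\sum_{\substack{a \in \BZ^{2d-2} \\ \sum_i (a_i - \frac12) = k}}
\bigg[\, q^{\sum_i \binom{a_i}{2}}
\prod_{n \geq 1} \frac{1}{(1-q^n)^{6d+18}} \bigg]_{q^h}.
\]
This is the coefficient of $y^k q^{h-1}$ on the right side of \eqref{shape}, and
the theorem follows. \qed

\begin{thebibliography}{HSS98}

\bibitem[AK90]{AK}
A.~Altman and S.~Kleiman, \emph{The presentation functor and the compactified
Jacobian}, in The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 15--32.

\bibitem[Bea99]{Bea}
A.~Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J.
\textbf{97} (1999), 99--108.

\bibitem[BF97]{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math.
\textbf{128} (1997), 45--88.

\bibitem[BL00]{BL}
J.~Bryan and N.~C.~Leung, \emph{The enumerative geometry of K3 surfaces and
modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), 371--410.

\bibitem[Ful98]{Ful}
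W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HSS98]{HSS}
S.~Hosono, M.-H.~Saito and J.~Stienstra, \emph{On the mirror symmetry conjecture
for Schoen's Calabi-Yau 3-folds}, in Integrable systems and algebraic geometry
(Kobe/Kyoto, 1997), World Scientific, 1998, 194--235.

\bibitem[KS25]{KS}
J.~Koll\'ar and G.~Sacc\`a, \emph{Sections of Jacobian fibrations over lines},
arXiv:2508.09819.

\bibitem[Mar11]{Mar}
E.~Markman, \emph{A survey of Torelli and monodromy results for
holomorphic-symplectic varieties}, in Complex and differential geometry, Springer
Proc. Math. \textbf{8}, 2011, 257--322.

\bibitem[MP13]{MP}
D.~Maulik and R.~Pandharipande, \emph{Gromov-Witten theory and Noether-Lefschetz
theory}, in A celebration of algebraic geometry, Clay Math. Proc. \textbf{18},
2013, 469--507.

\bibitem[Muk84]{Muk}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian
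or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Nes21]{Nes}
D.~Nesterov, \emph{Quasimaps to moduli spaces of sheaves on a K3 surface},
arXiv:2111.11425.

\bibitem[Obe18]{Ob18}
G.~Oberdieck, \emph{Gromov-Witten invariants of the Hilbert schemes of points of
a K3 surface}, Geom. Topol. \textbf{22} (2018), 323--437, arXiv:1406.1139.

\bibitem[Obe19]{Ob19}
G.~Oberdieck, \emph{Gromov-Witten theory of $K3 \times \p^1$ and quasi-Jacobi
forms}, Int. Math. Res. Not. (2019), arXiv:1605.05238.

\bibitem[Obe22]{Ob22}
G.~Oberdieck, \emph{Gromov-Witten theory and Noether-Lefschetz theory for
holomorphic-symplectic varieties}, with an appendix by J.~Song, Forum Math. Sigma
\textbf{10} (2022). Section numbers refer to arXiv:2102.11622.

\bibitem[Obe24]{Ob24}
G.~Oberdieck, \emph{Marked relative invariants and GW/PT correspondences}, Adv.
Math. \textbf{439} (2024).

\bibitem[OS79]{OS}
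T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian
variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[SD74]{SD}
B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math.
\textbf{96} (1974), 602--639.

\bibitem[Shi99]{Shi}
T.~Shioda, \emph{Mordell-Weil lattices for higher genus fibration over a curve},
in New trends in algebraic geometry (Warwick, 1996), Cambridge Univ. Press, 1999,
359--373.

\bibitem[Sie04]{Sie}
B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's
canonical classes}, in Frobenius manifolds, Vieweg, 2004, 341--358,
arXiv:math/0509076.

\bibitem[STV15]{STV}
T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived algebraic geometry,
determinants of perfect complexes, and applications to obstruction theories for
maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015), 1--40.

\bibitem[Yos01]{Yos}
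K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math.
Ann. \textbf{321} (2001), 817--884.

\bibitem[YZ96]{YZ}
S.-T.~Yau and E.~Zaslow, \emph{BPS states, string duality, and nodal curves on
K3}, Nuclear Phys. B \textbf{471} (1996), 503--512.

\end{thebibliography}
\end{document}
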